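\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\CPb}{\overline{\mathbf{CP}}^{\,2}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\ve}{\varepsilon}
\newcommand{\bd}{\partial}

\begin{document}

\title{The Blowup Formula for Donaldson Invariants of Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fintushel and Stern \cite{FS} showed that the Donaldson invariants of $X\#\CPb$ are obtained from those of $X$ by inserting one of two universal power series, and they expressed these series by Weierstrass sigma-functions. Instantons also give invariants of smooth bundles of $4$-manifolds, and such a bundle can be blown up along a section. In this paper we find the blowup formula for these family invariants, over a base of any dimension. The two series now involve the Chern classes $c_1,c_2$ of the normal bundle of the section, and we calculate them in closed form in \S5. When $c_2=0$ they are governed by the third Painlev\'e equation. The theorem of \cite{FS} is the case in which the base is a point.

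The formula of \cite{FS} has been extended in two other directions. For $SU(N)$ it was predicted by Mari\~no and Moore \cite{MM} (see also \cite{EGM}), and it was proved for $SU(3)$ by Culler \cite{Cu} (see also \cite{DX}). Closer to our subject is the torus-equivariant theory of framed sheaves on $\mathbf C^2$. There Nakajima and Yoshioka proved the blowup equations \cite{NY1,NY3} and recovered the series of \cite{FS} as a limit \cite{NY2}. They also gave an algorithm for comparing general integrals on the plane and on its blowup, and conjectured that the outcome is independent of the surface \cite{NY4}. The connection of this local theory with Painlev\'e equations is developed in \cite{BS,GMS,Sh}. In particular, Bonelli, Gavrylenko, Majtara and Tanzini \cite{BGMT} identify the local blowup factor with a Painlev\'e tau-function when one equivariant parameter vanishes, and they argue on physical grounds for its expansion in the point class. For families of smooth $4$-manifolds, instanton invariants have been used by Ruberman \cite{Ru} and by Auckly and Ruberman \cite{AR}, and Liu \cite{Li} has proved a blowup formula for the Seiberg--Witten invariants. We know of no earlier formula for the higher powers of the exceptional class in the Donaldson theory of families.

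To state the result we need some notation. Let $\X\to\Lambda$ be a smooth bundle over a closed connected oriented manifold. Its fiber $X$ is a closed oriented $4$-manifold which, as in \cite{FS}, is simply connected. The monodromy is to preserve the orientation, a homology orientation, and a class $w\in H^2(X;\Z)$. We call $w$ {\em odd} if it is nonzero mod $2$. We work under either of the following hypotheses.
\begin{itemize}
\item[(A)] $b^+(X)>\dim\Lambda+1$, and $w$ is arbitrary.
\item[(B)] $w$ is odd, and $\X$ has a fiberwise metric for which no class congruent to $w$ mod $2$ is anti-self-dual on any fiber.
\end{itemize}
Cohomology has real coefficients unless others are shown. Let $\A(\X)$ be the graded symmetric algebra of $H^*(\X)$ over $H^*(\Lambda)$, and write $\mu(\alpha)$ for the generator corresponding to $\alpha$. Integration over the parametrized moduli spaces gives the Donaldson invariant
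\[ D_w:\A(\X)\to\R . \]
In case (A) it depends on no choices. In case (B) it depends on the chamber of the metric, and on a blowup we use metrics which differ from the given one only near the exceptional curves. Since (B) puts no bound on $\dim\Lambda$, it includes the finite approximations to the Borel construction of a group of isometries.

A {\em marked section} is a section $s$ together with a complex structure, compatible with the orientation, on its normal bundle $T$. Put $c_i=c_i(T)$ and $x=\mu(s)$; we identify submanifolds with their Poincar\'e duals. Let $\hat\X$ be the blowup along $s$, with exceptional divisor $E$ and invariant $\hat D$, and put $e=\mu(E)$. An instanton of charge $n$ concentrated at $s$ contributes $n\,s^*\alpha$ to $\mu(\alpha)$. We therefore introduce the automorphisms of $\A(\X)$ given by
\[ \theta^n\mu(\alpha)=\mu(\alpha)+n\,s^*\alpha \qquad(n\in\Q). \]
For $P=\sum q^nP_n$, with $P_n$ a polynomial in $x$ over $H^*(\Lambda)$, we set $P\cdot z=\sum P_n\,\theta^n(z)$. We shall prove that for all $z\in\A(\X)$
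\begin{equation}\label{main}
\hat D_w(\exp(te)\,z)=D_w(B(t)\cdot z),\qquad
\hat D_{w+E}(\exp(te)\,z)=D_w(S(t)\cdot z),
\end{equation}
where $B=\sum B_kt^k/k!$ and $S=\sum S_kt^k/k!$ are universal series with $B_k$ and $q^{-1/4}S_k$ in $\Q[x,c_1,c_2,q]$. The coefficient of $q^n$ in $B+S$ is
\begin{equation}\label{closed}
\sum_{l\ge0}\ \sum_{0=r_0<\dots<r_l\le n}(-1)^l\,
\hat Z_{n-r_l}(t;x+r_lc_2)\prod_{i=1}^{l}Z_{r_i-r_{i-1}}(x+r_{i-1}c_2).
\end{equation}
Here the $r_i$ are integers, and $Z_r$, $\hat Z_n$ are the finite sums over Young diagrams, recalled in \S5, which make up Nekrasov's partition functions of the plane and of its blowup. For example, $B_0=1$, $B_1=B_2=B_3=0$, and
\begin{gather*}
B_4=-2q,\qquad B_5=-6c_1q,\qquad B_6=(8x-12c_1^2+2c_2)\,q,\\
S=q^{1/4}\exp(c_1t/4)\,(t-xt^3/6)+O(t^5).
\end{gather*}
The new terms are already visible over $S^2$. Suppose that $b^+(X)>3$, and blow up one point of $X$ using the sphere of orthogonal complex structures on its tangent space. Then $c_1[S^2]=\pm2$, so $\hat D_w(e^5z)=\mp12\,D_{X,w}(z)$ for every product $z$ of $2$-dimensional classes of $X$.

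When $c_2=0$, the series $f=\log B$ is the solution of
\[ f^{(4)}-2c_1f'''+c_1^2f''+6(f'')^2+4(x-c_1f')f''+2q\exp(c_1t)=0 \]
which is $O(t^4)$. At $c_1=0$, $q=1$ this is the equation solved in \cite{FS}.

As in \cite{FS}, the proof uses a sphere of self-intersection $-2$ in a double blowup. In a family, however, $s$ cannot in general be moved off itself, so we take the second center on the first exceptional curve. The two exceptional classes are then no longer interchangeable. In place of an ordinary differential equation we obtain equations which relate the series at different values of the Chern roots of $T$. We solve them by comparison with the partition functions, using an argument of Shchechkin \cite{Sh}. The analytic input is limited to Uhlenbeck compactness, the generic metrics theorem, and unobstructed gluing without bubbles. Until \S6 we assume that $w$ is odd.

\section{Donaldson invariants of families}

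Given a fiberwise metric, let $M_k$ be the union over $\Lambda$ of the moduli spaces of anti-self-dual $SO(3)$ connections with $w_2\equiv w$ and charge $-\frac14p_1=k$. Let $\bar M_k$ be its Uhlenbeck compactification. Each identity that we prove involves only charges up to some bound $K$, which we fix. Call the metric {\em admissible} if no class $\zeta\equiv w$ with $-\zeta^2\le4K$ is anti-self-dual on a fiber. This condition is open, and it implies that all our connections have holonomy $SO(3)$. After a small perturbation of the metric, which may be supported away from a given section, the parametrized moduli spaces are regular \cite[\S4.3]{DK}. Then $M_k$ is a manifold of dimension
\[ d=8k-3(1+b^+)+\dim\Lambda , \]
and $\bar M_k\setminus M_k$ has covering dimension at most $d-4$. We orient $M_k$ by means of the orientation of $\Lambda$ and the conventions of \cite{FS} for determinant lines. Thus replacing $w$ by $w+2v$ changes the orientation by $(-1)^{v\cdot v}$. In \v Cech cohomology $H^d(\bar M_k)=H^d_c(M_k)$, so classes on $\bar M_k$ can be integrated (compare \cite{IP}).

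Donaldson's $2$-dimensional classes are known to extend over $\bar M_k$ \cite{FM}. We need the same for all $\mu(\alpha)$, and we get it by extending the Pontryagin class itself. Let $\pi:\W\to\Omega$ be a bundle of oriented smooth $4$-manifolds, not necessarily closed, over a locally compact metrizable space. A {\em family of ideal connections} consists of a closed set $\Delta\subset\W$ with finite fibers, integers $n_y$ for $y\in\Delta$, and an $SO(3)$ bundle on $U=\W\setminus\Delta$ with fiberwise connections $A_\omega$ which are continuous in $\omega\in\Omega$ for the $C^\infty_{\rm loc}$ topology. We require that the singularities of each $A_\omega$ be removable, and that the measures
\[ m_\omega=-\tfrac14p_1(A_\omega)+\sum_{y\in\Delta_\omega}n_y\delta_y \]
be weakly continuous in $\omega$.

\begin{lem}\label{extend}
A family of ideal connections determines a class $\mathbf c\in H^4(\W)$ which restricts to $-\frac14p_1$ on $U$. It is natural under change of base and under restriction to open subbundles.
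\end{lem}

\begin{proof}
Let $\cD^i$ be the sheaf of fiberwise currents of degree $i$ which are weakly continuous in $\omega$. Let $\cD$ be the Deligne complex $\frac14\Z\to\cD^0\to\dots\to\cD^3$, in degrees $0$ to $4$. By the Poincar\'e lemma with parameters, its only cohomology sheaves are $\pi^{-1}\cC$ in degree $1$ and $\cD^4$ in degree $4$. Here $\cC$ is the sheaf of continuous functions from $\Omega$ to $\R/\frac14\Z$. Call the image of a class of $\mathbf H^4(\cD)$ in $\Gamma(\cD^4)$ its curvature. Let $G$ be the group of pairs $(u,m)\in\mathbf H^4(U;\cD)\times\Gamma(\W;\cD^4)$ such that $u$ has curvature $m|_U$. Comparing the triangle $\pi^{-1}\cC[-1]\to\cD\to\cD^4[-4]$ on $\W$ and on $U$ gives an exact sequence
\[ H^3_\Delta(\W;\pi^{-1}\cC)\to\mathbf H^4(\W;\cD)\to G\to H^4_\Delta(\W;\pi^{-1}\cC). \]

Our family defines $(u,m)\in G$, where $u$ is the Cheeger--Simons refinement of $-\frac14p_1$ \cite{CS}. (One pulls back a universal cocycle by a classifying map and adds a transgression form, and both steps allow a continuous parameter.) Since $\Delta$ has finite fibers, $R\pi_!\Z_\Delta$ is a single sheaf. Poincar\'e--Verdier duality \cite[\S\S3.1, 3.3]{KS} gives
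\[ H^i_\Delta(\W;\pi^{-1}\cC)=\operatorname{Ext}^{i-4}(\pi_!\Z_\Delta,\cC). \]
So the group on the left of the sequence vanishes, and the obstruction to lifting $(u,m)$ is a homomorphism $\pi_!\Z_\Delta\to\cC$. A continuous function is determined by its values, so it suffices to show that the obstruction vanishes on each fiber. There a lift exists: take the class of the smooth extension of $A_\omega$, and add $n_y$ times the class supported at $y$ with curvature $\delta_y$, for each $y$. Thus $(u,m)$ has a unique lift to $\mathbf H^4(\W;\cD)$. Let $\mathbf c$ be its image under $\cD\to\frac14\Z\subset\R$. Naturality follows from uniqueness.
\end{proof}

Because stabilizers are trivial, $\bar M_k\times_\Lambda\X$ carries a universal family of ideal connections. We realize $\mu(\alpha)$ as $\pi_*(\mathbf c\,\alpha)\in H^*(\bar M_k)$ and set
\[ D_w(z)=\sum_k\int_{\bar M_k}z . \]
In the $k$th term, $\kappa=\mu(1)$ acts as the number $k$. By the usual cobordism, $D_w$ is constant along paths of admissible metrics. Under (A) generic metrics and generic paths are admissible. So for odd $w$, hypothesis (A) is a special case of (B), and $D_w$ is then independent of the metric. Over a point we recover the usual invariant. Indeed, each factor of $z$ is supported on the union of its geometric representative and the set of ideal connections with a bubble near the corresponding cycle. By the standard dimension count \cite[\S9.2]{DK}, these supports meet only in the finite set counted by the usual definition.

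If $f:\Lambda'\to\Lambda$ is a map of closed oriented manifolds of equal dimension, and $[pt]\in H^*(\Lambda)$ is the class of a point, then
\begin{equation}\label{base}
D_{f^*\X,w}(f^*z)=\deg f\cdot D_{\X,w}(z),\qquad D_{\X,w}([pt]\,z)=D_{X,w}(z|_X).
\end{equation}
To see this, make $f$, or the point, transverse to all the maps $M_k\to\Lambda$. For dimensional reasons $z$ vanishes near the lower strata (in the second case, near those over the point). Both formulas are then statements about compactly supported classes on the manifold $M_k$.

\begin{lem}\label{small}
Let $g$ be admissible. Modify $\X$ within distance $\rho$ of $s$ by blowups, and possibly by collapsing an exceptional sphere to an orbifold point. If $\rho$ is small, then no metric which is close to $g$ outside this region has a reducible anti-self-dual connection of charge at most $K$ with $w_2\equiv w$ outside the region.
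\end{lem}

\begin{proof}
Let $\phi$ be the Chern form of such a reduction, so that $\|\phi\|_{L^2}^2\le4K$. Let $\zeta\equiv w$ be the component of its class in $H^2(X;\Z)$. The complementary summand is negative definite, so $\zeta^2\ge-4K$. A self-dual harmonic form $\eta$ of norm one on $X$ is cohomologous to a form $\eta'$ which vanishes on the ball of radius $\rho$ and has $\|\eta'-\eta\|_{L^2}=O(\rho^2)$. Hence $\zeta\cdot[\eta]=\int\phi\wedge\eta'$ tends to zero, uniformly, as $\rho\to0$ and the metric outside tends to $g$. In a sequence of counterexamples the classes $\zeta$ would be bounded, and a subsequence would give an anti-self-dual class for $g$.
\end{proof}

The invariants of iterated blowups over $s$ are therefore well defined. A submanifold of $\mathbf P(T)$ dual to $\mathcal O(1)$ maps to $\Lambda$ with degree one, and $T$ splits over it. By \eqref{base}, it suffices to prove \eqref{main} when $T=L_1\oplus L_2$, provided that the series we find are symmetric in $\ve_i=c_1(L_i)$. We assume such a splitting from now on.

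\section{Some relations among family invariants}

Let $s_i=\mathbf P(L_i)\subset E$. The class $E$ restricts to $\ve_i$ on $s_i$. In $H^4(\hat\X)$ we have $s=E(c_1-E)$, $s_1=E(\ve_2-E)$ and $s_2=E(\ve_1-E)$. Therefore
\begin{equation}\label{points}
\mu(s_i)=x-\ve_i\,e .
\end{equation}
The section $s_1$ is marked, with Chern roots $\ve_1$ and $\ve_2-\ve_1$. Let $\bar\X$ be the blowup of $\hat\X$ along $s_1$, and $\bar D$ its invariant. Write $E_1$ for the pullback of $E$, write $E_2$ for the new exceptional class, and put $e_i=\mu(E_i)$. The proper transform of $E$ is a bundle of spheres of self-intersection $-2$, in the class $E_1-E_2$.

We treat two cases together. For $p=1$ let $(\Y,C)=(\hat\X,E)$ and $e_1=e$. For $p=2$ let $\Y=\bar\X$, and let $C$ be the proper transform. Let $\A_C\subset\A(\Y)$ be the $H^*(\Lambda)$-subalgebra generated by the $\mu(\alpha)$ for which $\alpha|_C$ comes from $\Lambda$. It contains $\A(\X)$, and we extend $\theta^n$ to it by $\theta^n\mu(\alpha)=\mu(\alpha)+n\,\alpha|_C$. Put
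\[ \tau=\mu(C),\qquad R=\bigl(\tau-\tfrac14(\ve_1-\ve_2)\bigr)^2+x-\ve_2e_1 . \]
For a single manifold, parts (3) and (4) of the next theorem are \cite[Lemma 2.3 and Theorem 2.2]{FS}, and they include results of Kotschick and Ruberman.

\begin{thm}\label{rel}
Let $v$ be the sum of $w$ and an integral combination of exceptional classes, and let $z\in\A_C$.
\begin{enumerate}
\item If $v\cdot C$ is even, then $D_{\Y,v}(\tau z)=0$.
\item If $v\cdot C$ is odd, then $D_{\Y,v}(Rz)=D_{\Y,v}(R\tau z)=0$.
\item If $z\in\A(\X)$, then
\[ \hat D_w(z)=D_w(z),\qquad\hat D_{w+E}(z)=0,\qquad\hat D_{w+E}(ez)=D_w(\theta^{1/4}z). \]
\item If $p=2$ and $v\cdot C$ is even, then $\bar D_v(\tau^2z)=2\,\bar D_{v+C}(\theta^{1/2}z)$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix the charge $k$ on the left, and let $d$ be the dimension of the moduli space. The algebra $\A_C$ is generated by $\kappa$ and the $\mu(\alpha)$ with $\alpha|_C=0$, and $\theta^\ell\kappa$ acts as $k$ in charge $k-\ell$. So we may assume that $z$ is a homogeneous polynomial in classes $\mu(\alpha)$ with $\alpha\in H^*_c(\Y\setminus C)$, and ignore $\theta$.

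{\em The limit.} A neighborhood of $C$ is a bundle whose fiber $N$ is the total space of $\mathcal O(-p)$, with a torus as structure group. Collapsing the fibers of $C$ gives a family $\Y_0$ with cone points $\mathbf C^2/\Z_p$. For $p=1$ this family is $\X$. The fibers of $\Y\setminus C$ are simply connected; for $p=2$ this is because $E_2$ meets $C$ once. Choose a regular metric on $\Y_0$ as in Lemma~\ref{small}, flat near the cone points. Give $N$ the Burns metric if $p=1$ and the Eguchi--Hanson metric if $p=2$. These are scalar-flat and anti-self-dual, so all instantons on $N$ are unobstructed. Glue in $N$ at scales tending to zero, and make regularizing perturbations which tend to zero and are supported away from $C$. We get metrics $g_j$ on $\Y$, with compactified moduli spaces $\bar M^j$ of charge $k$.

A sequence of points of the $\bar M^j$, with $j\to\infty$, subconverges off $C$ to an ideal instanton on $\Y_0$, and some charge $\ell$ is lost at the cone point. Let $\F_\ell$ be the compact space of ideal instantons on $\Y_0$ of total charge $k$ which have mass at least $\ell$ at the cone point. Its top stratum is $M_{k-\ell}(\Y_0)$, and the other strata have codimension at least $4$. By additivity of the index, $d-\dim\F_\ell$ is the dimension of the framed moduli space of charge $\ell$ on $N$. The possibilities are as follows (see \cite{KN} for $p=2$).
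\[
\begin{array}{c|c|l|l}
p&v\cdot C&\quad\ell&\dim\F_\ell\\ \hline
1&\text{even}&0,\ 1,\ 2,\dots&d-8\ell\\
2&\text{even}&0,\ 1/2,\ 1,\dots&d-8\ell\\
1&\text{odd}&1/4,\ 5/4,\dots&d-8\ell\\
2&\text{odd}&1/8,\ 9/8,\dots&d-8\ell+1
\end{array}
\]
Let $\ell_0<\ell_1$ be the first two values in the relevant row. The space $\Omega=\F_{\ell_0}\cup\bigsqcup_j\bar M^j$ is compact and metrizable, and it parametrizes ideal connections on the fibers of $\Y\setminus C$. By Lemma~\ref{extend}, $z$ defines a class on $\Omega$ which restricts to the given class on each $\bar M^j$.

Let $O_j\subset\bar M^j$ be the open set of ideal connections which have no bubble on $C$, and whose restriction to $C$ lies within a fixed small $C^1$ distance of a model. The model is the trivial connection if $v\cdot C$ is even. If $v\cdot C$ is odd it is $L\oplus\R$, where $L$ has degree $-1$ and constant curvature. Suppose that a sequence loses only the charge $\ell_0$. Then its rescaled limit on $N$ has charge $\ell_0$ and no bubbles. In the even case this limit is flat. In the odd case it is reducible, because the unframed moduli space has formal dimension $-1$, and its charge forces the degree to be $\pm1$. Hence {\em the sets $\bar M^j\setminus O_j$ accumulate only on $\F_{\ell_1}$}.

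{\em The vanishing statements.} For the model, the kernel of $\nabla^*\nabla$ on the sphere has dimension $3$ or $1$. The corresponding small eigenvalues of nearby connections define a vector bundle over $O_j$. Evaluation embeds its pullback in the universal bundle over $O_j\times_\Lambda C$. In the even case the universal bundle is thus pulled back from $O_j$, and so $\tau|_{O_j}=0$.

In the odd case the orthogonal complement of this subbundle, oriented to have degree $-1$, is a complex line bundle $L$, and $\mathbf c=-\frac14c_1(L)^2$. Let $s'$ be the torus-fixed section of $C$ other than $s_2$. Its normal bundle in $C$ has Chern class $\ve_2-\ve_1$. Write $c_1(L)=2a-s'$ with $a\in H^2(O_j)$. Then
\[ \mu(s_2)=-a^2,\qquad\tau=-\int_C(a-\tfrac12s')^2=a+\tfrac14(\ve_1-\ve_2), \]
and \eqref{points} gives $R|_{O_j}=0$.

In (1) we have $\deg z=d-2$ and $\dim\F_{\ell_1}\le d-4$. In (2) we have $\deg z\ge d-6$ and $\dim\F_{\ell_1}\le d-8$. In both cases $z$ vanishes on $\F_{\ell_1}$, and hence on a neighborhood of it in $\Omega$, by continuity of \v Cech cohomology. For large $j$ this neighborhood and $O_j$ cover $\bar M^j$, so the products in (1) and (2) vanish. In the middle formula of (3), $\deg z=d>\dim\F_{\ell_0}$, so $z$ itself vanishes on $\bar M^j$ for large $j$.

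{\em The remaining formulas.} We must evaluate $\int_{\bar M^j}\gamma z$ in the following cases. In each of them $\deg z=\dim\F_\ell$, and $\N$ denotes the framed moduli space of charge $\ell$ on $N$.
\[
\begin{array}{l|c|c|c}
&\gamma&\ell&\N\\ \hline
v\cdot C\text{ even},\ p=1,2&1&0&\text{a point}\\
v\cdot C\text{ odd},\ p=1&\tau&1/4&S^2\\
v\cdot C\text{ even},\ p=2&\tau^2&1/2&T^*S^2
\end{array}
\]
In the first two cases put $\N_0=\N$. In the third, the connections tend to the trivial one on compact sets as one goes to infinity in $\N$ \cite{KN}. We let $\N_0$ be a disc bundle so large that, outside a smaller disc bundle, the restrictions to $C$ are well within the distance used to define $O_j$. In this case we also lift $\tau$ to $H^2(\bar M^j,O_j)$. In all three cases the support of $\gamma$ then accumulates only on $\F_\ell$.

We use the gluing theorem in the following form (\cite[\S7.2]{DK}, \cite[Chapter 4]{Do}; the coordinates of $\Lambda$ enter as additional variables in the implicit function theorem). Let $V$ be a small closed ball about $A\in M_{k-\ell}(\Y_0)$. For large $j$ there is an embedding of $V\times\N_0$ in the top stratum of $\bar M^j$. The glued connections converge to their two pieces, uniformly on compact sets. The interior of the image contains almost all terms of any sequence which converges to $A$ and to an instanton in the interior of $\N_0$.

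Put $\delta=\deg z$. On $\F_\ell$ write $z=\sum n_i\,\varphi_i^*u$, where $u$ generates $H^\delta(S^\delta,S^\delta\setminus0)$, and $\varphi_i:\F_\ell\to S^\delta$ collapses the complement of such a ball $V_i$ and sends its center $A_i$ to $0$. The maps $\varphi_i$ extend to a neighborhood of $\F_\ell$ in $\Omega$, and the equation for $z$ holds on a smaller neighborhood. For large $j$ this contains the support of $\gamma$, so
\[ \int_{\bar M^j}\gamma z=\sum n_i\int\gamma\,\varphi_i^*u . \]
Consider a sequence in the supports of the classes $\gamma\,\varphi_i^*u$. It converges to $A_i$ on $\Y_0$. It has no bubbles on $N$, because $\ell<1$. Nor is charge lost in the neck. In the first two cases this is because $\ell=\ell_0$. In the third the limit on $N$ would be flat, and the sequence would enter $O_j$. So for large $j$ the support lies in the interior of $V_i\times\N_0$. There $\varphi_i$ is uniformly close to the projection onto $V_i/\bd V_i$, and therefore
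\[ \int\gamma\,\varphi_i^*u=\pm\int_{\N_0}\gamma . \]
In the third case the relative class $\tau$ on $(\N_0,\bd\N_0)$ is determined by the absolute one, since $H^1(\mathbf{RP}^3)=0$.

The spheres $S^2$ in the table are orbits of reducible connections, and $\tau$ has degree $\pm1$ and $\pm2$ on them respectively. Hence the three integrals over $\N_0$ have absolute values $1,1,2$. This proves (3) up to sign. It also proves (4) up to sign, since the first case, applied to $v+C$ in charge $k-\frac12$, involves the same space $M_{k-1/2}(\Y_0)$ and the same numbers $n_i$. The signs come from the excision isomorphisms of the determinant lines of fiberwise operators. They do not involve $\Lambda$, and so they are those found for a single manifold in \cite[\S2]{FS}.
\end{proof}

\section{The blowup equations}

Give $\ve_i$, $x$, $q$ the weights $1$, $2$, $4$. On the sphere bundle $C\subset\bar\X$ the class $E_1+E_2$ has fiber degree zero, and it equals $\ve_2$ on $s_2$. So $e_1+e_2\in\A_C$ and
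\[ \theta^{1/2}(e_1+e_2)=e_1+e_2+\tfrac12\ve_2 . \]
Since $2e_1=\tau+(e_1+e_2)$ and $\bar D_{w+C}=-\bar D_{w+E_1+E_2}$, Theorem~\ref{rel} gives, for $z\in\A(\X)$,
\begin{gather}
\begin{split}
\bar D_w\bigl(e_1(e_1-e_2)&(e_1+e_2)^{k-2}z\bigr)\\
&=-\bar D_{w+E_1+E_2}\bigl((e_1+e_2+\tfrac12\ve_2)^{k-2}\,\theta^{1/2}z\bigr)\qquad(k\ge2),
\end{split}\label{recB}\\
\bar D_{w+E_1}\bigl(e_1R\,(e_1+e_2)^{k-3}z\bigr)=0\qquad(k\ge3).\label{recS}
\end{gather}

\begin{prop}\label{exist}
There are universal elements $B_k\in\Q[x,\ve_1,\ve_2,q]$ and $S_k\in q^{1/4}\Q[x,\ve_1,\ve_2,q]$, homogeneous of weight $k$, such that
\[ \hat D_w(e^kz)=D_w(B_k\cdot z),\qquad\hat D_{w+E}(e^kz)=D_w(S_k\cdot z). \]
For $k>0$, $B_k$ is divisible by $q$.
\end{prop}

\begin{proof}
Theorem~\ref{rel} for $p=1$ gives $B_0=1$, $B_1=0$, $S_0=0$ and $S_1=q^{1/4}$. In that case $R\in e^2-\frac12c_1e+\A(\X)$, so it also gives $S_2=\frac12c_1q^{1/4}$.

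Suppose that the formulas hold in orders less than $k$ for all families. Consider a term $e_1^ie_2^jz$ with $0<j<k$ and $i+j\le k$. We may remove $e_2^j$ by applying the formula to the marked section $s_1$ of $\hat\X$. This inserts a polynomial of degree at most $j/2$ in $x-\ve_1e_1$. The accompanying shifts send $e_1$ to $e_1+n\ve_1$ and act on $\A(\X)$ as $\theta^n$. The result has degree at most $i+j/2<k$ in $e_1$, and we may remove $e_1$ by applying the formula to $s$. Thus the term contributes $D_w(P\cdot z)$ for a universal homogeneous $P$. The same holds if $j=0$ and $i<k$.

All terms of \eqref{recB} and \eqref{recS} are of these kinds, except for $e_1^kz$, which occurs on the left with coefficient one. This term contributes $\hat D_w(e^kz)$ and $\hat D_{w+E}(e^kz)$ respectively, and so the two relations define $B_k$ and $S_k$. By induction every other term of \eqref{recB} is divisible by $q$.
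\end{proof}

Next we show that a polynomial which acts trivially on all families is zero. Our equations will therefore hold identically, and not only modulo the kernel of $D_w$.

\begin{lem}\label{faithful}
Let $P\in\Q[x,\ve_1,\ve_2,q^{1/4}]$ be homogeneous. If $D_w(P\cdot z)=0$ for all $z$ and all families satisfying {\rm(B)} with split $T$, then $P=0$.
\end{lem}

\begin{proof}
Let $\Lambda=\CP^r\times\CP^r$ with $r$ large, and let $L_1,L_2$ be the hyperplane bundles. Let $\X$ be the fiber product of the $\mathbf P(\mathcal O\oplus L_i)$. It has fiber $X=S^2\times S^2$ and a section with normal bundle $L_1\oplus L_2$. A product of round metrics with irrational ratio of areas satisfies (B) for every odd $w$.

Suppose $P\ne0$. Choose a monomial in $\ve_1,\ve_2$ of least degree which occurs in $P$. Setting $q=1$ in its coefficient gives a polynomial $p(x)$, which is nonzero by homogeneity. Let $b$ be its degree. Take for $z$ the product of $\mu(\alpha)^m$, $\alpha\in H^2(\X)$, with the complementary monomial in $H^*(\Lambda)$. By \eqref{base},
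\[ D_{X,w}(p(x)\,\mu(\alpha)^m)=0 \]
for all $\alpha\in H^2(X)$, all $m$, and all these metrics.

Now let $w=(1,-n)$, where $h=2n-3\ge2b$, and cross the wall $w^\perp$. The invariants of charge less than $n/2$ do not change. In charge $n/2$ the cobordism contains one reducible connection. Its link is $\CP^h$, on which $\mathbf c=-\frac14(y+w)^2$ for a generator $y$ of $H^2(\CP^h;\Z)$ (see \cite{Ko}). Hence $D_{X,w}(p(x)\mu(\alpha)^{h-2b})$ changes by $\pm2^{-h}(w\cdot\alpha)^{h-2b}$ times the leading coefficient of $p$. This is a contradiction.
\end{proof}

It follows that $B_k$ and $S_k$ are unique. Interchanging $L_1$ and $L_2$, we see that they are symmetric in $\ve_1,\ve_2$. They are thus polynomials in $c_1,c_2$, and \eqref{main} is proved for odd $w$, whether or not $T$ splits.

Let a tilde denote the substitution $\ve_2\mapsto\ve_2-\ve_1$. For $F=\sum q^nF_{(n)}(t;x)$ put
\[ (F*F)(t_1,t_2)=\sum_{m,n}q^{m+n}\exp(m\ve_1t_1)\,
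\tilde F_{(m)}(t_2;\,x+nc_2-\ve_1\bd_1)\,F_{(n)}(t_1;x), \]
where $\bd_i=\bd/\bd t_i$. Blowing down twice, and using \eqref{points} and $\theta^nx=x+nc_2$, we find
\begin{align*}
\bar D_w(\exp(t_1e_1+t_2e_2)\,z)&=D_w((B*B)\cdot z),\\
\bar D_{w+E_1+E_2}(\exp(t_1e_1+t_2e_2)\,z)&=D_w((S*S)\cdot z).
\end{align*}
Apply parts (1) and (4) of Theorem~\ref{rel} to $\exp(te_1+te_2)\,z$, with $v=w$ and with $v=w+C$, and note that $\bar D_{w+2C}=\bar D_w$. Lemma~\ref{faithful} then gives the following equations, in which superscripts are read in $\frac12\Z/\Z$.

\begin{prop}\label{eqs}
On the diagonal $t_1=t_2=t$, the series $\Phi^0=B*B$ and $\Phi^{1/2}=S*S$ satisfy
\begin{align}
(\bd_1-\bd_2)\,\Phi^i&=0,\label{E1}\\
(\bd_1-\bd_2)^2\,\Phi^i&=-2q^{1/2}\exp(\ve_2t/2)\,\Phi^{i+1/2}.\label{E2}
\end{align}
\end{prop}

Whenever \eqref{E1} holds we can differentiate it along the diagonal. The operator $(\bd_1-\bd_2)^2$ in \eqref{E2} may then be replaced by $2\bd_1(\bd_1-\bd_2)$.

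\section{The family blowup formula}

We recall the partition functions of \cite{Ne,NY1} in rank two. Let $(a_1,a_2)=(a,-a)$. For Young diagrams $Y_1,Y_2$ and a box $b\in Y_i$ put
\[ \epsilon_{ij}(b)=a_j-a_i-\operatorname{leg}_{Y_j}(b)\,\ve_1+(\operatorname{arm}_{Y_i}(b)+1)\,\ve_2 . \]
Then
\[ Z(a,q;\ve_1,\ve_2)=\sum_{Y_1,Y_2}q^{|Y_1|+|Y_2|}\prod_{i,j=1}^2\prod_{b\in Y_i}
\frac1{\epsilon_{ij}(b)\,(c_1-\epsilon_{ij}(b))}=1+\frac{2q}{c_2(c_1^2-4a^2)}+\cdots . \]
This series is even in $a$ and symmetric in $\ve_1,\ve_2$. For $0\le m\in\frac12\Z$ set
\[ \Pi_m(a)=\prod_{\substack{i,j\ge0\\ i+j\le2m-1}}(2a+i\ve_1+j\ve_2)
\prod_{\substack{i,j\ge1\\ i+j\le2m}}(-2a-i\ve_1-j\ve_2), \]
and $\Pi_{-m}(a)=\Pi_m(-a)$. For a series $G(a,q)$ and $i\in\{0,\frac12\}$ define
\begin{multline*}
\mathcal L^i_t(G)=\sum_{m\in i+\Z}\frac{q^{m^2}\exp\bigl(t(2ma+m^2c_1)\bigr)}{\Pi_m(a)}\\
\times G(a+m\ve_1,qe^{\ve_1t})\,Z(a+m\ve_2,qe^{\ve_2t};\ve_1-\ve_2,\ve_2).
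\end{multline*}
The partition functions of the blowup are $\hat Z^i(t)=\mathcal L^i_t(\tilde Z)$. They too are even in $a$ and symmetric in $\ve_1,\ve_2$, and the coefficient of $q^nt^k$ is a rational function of $(a,\ve_1,\ve_2)$, homogeneous of degree $k-4n$. The one further fact that we need is the theorem of Nakajima and Yoshioka that
\begin{equation}\label{NY}
\hat Z^0(t)=Z+O(t^3),\qquad\hat Z^{1/2}(t)=q^{1/4}\,t\,Z+O(t^2).
\end{equation}
The first formula is in \cite[\S6]{NY1}. Both are the cohomological limit of \cite[Theorem 2.4]{NY3}, whose rank two case is displayed in \cite[\S2.2]{Sh}. Our $\Pi_m$ differs from the product used there by $(-1)^{2m}$.

Write
\[ Z=\sum q^rZ_r(x),\qquad\hat Z^0+\hat Z^{1/2}=\sum q^n\hat Z_n(t;x),\qquad x=-a^2 . \]
These are the functions in \eqref{closed}. We let $F=\sum q^nF_{(n)}(t;x)$ act on series $G(a,q)$ by
\[ F\cdot G=\sum q^nF_{(n)}(t;\,-a^2+c_2\,q\bd_q)\,G . \]

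The next lemma is a form of the bilinear relations of Bershtein and Shchechkin \cite{BS0}. Its proof follows the method of \cite{Sh}, where the idea is credited to Nakajima.

\begin{lem}\label{local}
The series $\bar Z^i(t_1,t_2)=\mathcal L^i_{t_1}\bigl(\widetilde{\hat Z^i}(t_2)\bigr)$ satisfy \eqref{E1} and \eqref{E2}.
\end{lem}

\begin{proof}
The series $\bar Z^i$ is a sum over $m_1,m_2\in i+\Z$. Put
\[ m_1=\nu+\lambda,\quad m_2=\nu-\lambda,\quad t_1=t+u,\quad t_2=t-u,\quad a'=a+\nu\ve_2,\quad q'=qe^{\ve_2t}, \]
so that $\nu\in\frac12\Z$ and $\lambda\in i+\nu+\Z$. The three factors $Z$ in a term are
\begin{gather*}
Z(a+2\nu\ve_1,\,qe^{2\ve_1t};\ \ve_1,\ve_2-2\ve_1),\qquad
Z(a'+\lambda\ve_2,\,q'e^{\ve_2u};\ \ve_1-\ve_2,\ve_2),\\
Z(a'+\lambda(2\ve_1-\ve_2),\,q'e^{(2\ve_1-\ve_2)u};\ 2\ve_1-\ve_2,\ve_2-\ve_1).
\end{gather*}
The powers of $q$ and the exponentials combine to give
\[ q^{2\nu^2}\exp\bigl(t(4\nu a+4\nu^2\ve_1+2\nu^2\ve_2)\bigr)\cdot
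(q')^{2\lambda^2}\exp\bigl(u(4\lambda a'+4\lambda^2\ve_1)\bigr). \]
The denominator is $\Pi_{\nu,\lambda}(a)=\Pi_{m_1}(a)\,\tilde\Pi_{m_2}(a+m_1\ve_1)$. To factor it, let
\[ \chi(a;\ve_1,\ve_2)=\frac{e^{2a}+e^{-2a}}{(1-e^{\ve_1})(1-e^{\ve_2})}. \]
Summing geometric series shows that the exponentials of the linear factors of $\Pi_m$ add up to
\[ \chi(a;\ve_1,\ve_2)-\chi(a+m\ve_1;\ve_1,\ve_2-\ve_1)-\chi(a+m\ve_2;\ve_1-\ve_2,\ve_2). \]
For $\Pi_{\nu,\lambda}$ the corresponding sum is therefore $\chi(a;\ve_1,\ve_2)$ minus the values of $\chi$ at the arguments of the three factors $Z$. The first of these values is independent of $\lambda$, and the other two depend only on $\lambda$ and $a'$. Since $\Pi_{0,0}=1$, it follows that $\Pi_{\nu,\lambda}(a)=\Pi_{\nu,0}(a)\,\Pi_{0,\lambda}(a')$.

Summing over $\lambda$ first, we obtain
\[ \bar Z^i(t+u,t-u)=\sum_{\nu\in\frac12\Z}A_\nu(t)\,G^{i+\nu}(u;a',q'). \]
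Here $G^0$ and $G^{1/2}$ are power series in $(q')^{1/2}$, $A_0=1+O(q)$, and $A_\nu=O(q^{1/2})$ for $\nu\ne0$. So the difference of the two sides of \eqref{E1}, or of \eqref{E2}, has the form $\sum_\nu A_\nu(t)H^{i+\nu}(a',q')$, where $H^j$ is the value at $u=0$ of $\bd_uG^j$, or of $\bd_u^2G^j+2(q')^{1/2}G^{j+1/2}$. If this sum vanishes at $t=0$ for both $i$, then inspection of the lowest power of $q$ shows that $H^0=H^{1/2}=0$. It is thus enough to check each equation at $t=0$.

By \eqref{NY},
\[ \bar Z^0=\hat Z^0(t_1)+O(t_2^2),\qquad
\bar Z^{1/2}=t_2\,q^{1/4}e^{\ve_1t_1/4}\,\hat Z^{1/2}(t_1)+O(t_2^2). \]
A second use of \eqref{NY} gives \eqref{E1} at $t=0$, and hence for all $t$. We may now use the operator $2\bd_1(\bd_1-\bd_2)$ in \eqref{E2}. At the origin it sends $\bar Z^0$ to $0$ and $\bar Z^{1/2}$ to $-2q^{1/2}Z$, as required.
\end{proof}

\begin{thm}\label{formula}
The series in \eqref{main} satisfy $B\cdot Z=\hat Z^0$ and $S\cdot Z=\hat Z^{1/2}$. Consequently the coefficient of $q^n$ in $B+S$ is given by \eqref{closed}.
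\end{thm}

\begin{proof}
Put $F^0=B$, $F^{1/2}=S$ and $\delta^i=\hat Z^i-F^i\cdot Z$. By Proposition~\ref{eqs} and Lemma~\ref{local}, the series $\Psi^i=\bar Z^i-(F^i*F^i)\cdot Z$ satisfy \eqref{E1} and \eqref{E2}. One checks on each term of the sum defining $\mathcal L=\mathcal L^i_{t_1}$ that
\begin{align*}
\mathcal L(q^mG)&=q^me^{m\ve_1t_1}\mathcal L(G),\\
\mathcal L\bigl((-a^2+\tilde c_2\,q\bd_q)G\bigr)&=(-a^2+c_2\,q\bd_q-\ve_1\bd_1)\,\mathcal L(G).
\end{align*}
Comparing these with the definition of $F*F$, we get
\begin{equation}\label{Psi}
\Psi^i=\mathcal L^i_{t_1}(\tilde\delta^i(t_2))+
\sum_mq^me^{m\ve_1t_1}\tilde F^i_{(m)}(t_2;-a^2+c_2\,q\bd_q-\ve_1\bd_1)\,\delta^i(t_1).
\end{equation}

Suppose that $\delta^0+\delta^{1/2}\ne0$. Let $q^n$ be the lowest power of $q$ which occurs in it, and let $h(t;a)=h_kt^k/k!+\cdots$ be its coefficient, with $h_k\ne0$. By \eqref{NY}, $k\ge2$.

Assume first that $n\in\Z$. Since $B=1+O(q)$, the coefficient of $q^n$ in $\Psi^0$ is $h(t_1)+e^{n\ve_1t_1}\tilde h(t_2)$, while $\Psi^{1/2}$ has higher order in $q$. By \eqref{E2}, the operator $\bd_1(\bd_1-\bd_2)$ annihilates this coefficient on the diagonal. The term in $t^{k-2}$ gives $h_k=0$, a contradiction.

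So $n\in\frac14+\Z$. We have $S_1=q^{1/4}$, and $S_j$ has degree at most $(j-1)/2$ in $x$. By \eqref{Psi}, the coefficient of $q^{n+1/4}$ in $\Psi^{1/2}$ is
\[ \sum_\pm\frac{\exp\bigl(t_1(\pm a+\frac14c_1+n\ve_1)\bigr)}{\pm2a}\,
\tilde h(t_2;a\pm\tfrac12\ve_1)+h_k\frac{t_1^kt_2}{k!} \]
modulo terms of degree at least $k+2$ in $t_1,t_2$. The term in $t^{k-1}$ of \eqref{E1} gives $\tilde h_k(a+\frac12\ve_1)=\tilde h_k(a-\frac12\ve_1)$. Being rational, $h_k$ is then independent of $a$. To the same order, the coefficient is now
\[ \frac{h_k\,t_1^kt_2+\tilde h_k\,t_1t_2^k}{k!}+\text{(a multiple of $t_2^{k+1}$)}. \]
The series $q^{1/2}\Psi^0$ has higher order in $q$, so \eqref{E2} gives
\[ h_k(\ve_1,\ve_2-\ve_1)=(k-2)\,h_k(\ve_1,\ve_2). \]
Comparing leading terms as $\ve_2\to\infty$, we find that $k=3$. Then $h_3$ is periodic in $\ve_2$, and so independent of it. By symmetry it is constant. But it is homogeneous of degree $3-4n$, which is congruent to $2$ mod $4$. This contradiction proves the first assertion.

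For $F=B+S$ that assertion reads
\[ F_{(n)}(t;x)=\hat Z_n(t;x)-\sum_{r\ge1}Z_r(x)\,F_{(n-r)}(t;x+rc_2), \]
and iteration gives \eqref{closed}.
\end{proof}

For instance, the coefficient of $q^{1/4}$ in $S$ is $\exp(c_1t/4)\sinh(at)/a$, with $a^2=-x$. The coefficient of $q$ in $B$ is $-2$ times the divided difference of $y\mapsto e^{ty}$ at the five points $0$, $\ve_1$, $\ve_2$, $c_1\pm2a$. Equivalently,
\[ \sum_kB_k\,y^k=1-\frac{2q\,y^4}{(1-c_1y+c_2y^2)\,\bigl(1-2c_1y+(c_1^2+4x)y^2\bigr)}+O(q^2). \]
This yields the values listed in the introduction.

\section{The blowup formula for $SU(2)$ bundles}

We now assume (A) and allow $w$ to be even. For a single manifold, Morgan and Mrowka \cite{MoMr} avoid the trivial connection by taking the last formula of Theorem~\ref{rel}(3) as a definition. To do the same for a family, we must show that the result does not depend on the auxiliary section, and we must allow for families which have no section.

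Put $j=\dim\Lambda$. Let $P\to\X$ be the bundle of positive orthogonal complex structures on the vertical tangent spaces, and let $\rho:P\to\Lambda$ be the projection. A map $f:\Lambda'\to P$ from a closed oriented $j$-manifold gives a marked section $s'$ of $(\rho f)^*\X$. Let $E',e',\theta'$ refer to the blowup along $s'$, and consider the number
\begin{equation}\label{aux}
D_{w+E'}(e'\,{\theta'}^{-1/4}z),\qquad z\in\A(\X).
\end{equation}
Since $b^+>j+1$, it depends only on the bordism class of $f$. It vanishes if $f$ factors through a projection $\Lambda_1\times\Lambda_2\to\Lambda_2$ with $\dim\Lambda_1>0$, because the integrand is then pulled back from a space of lower dimension. By Thom's description of rational bordism, \eqref{aux} equals $\langle\phi,f_*[\Lambda']\rangle$ for a unique $\phi=\phi(z)\in H^j(P)$.

\begin{lem}\label{descend}
There is a unique $\beta\in H^j(\Lambda)$ with $\phi=\rho^*\beta$.
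\end{lem}

\begin{proof}
Let $\alpha\in H^4(\X)$ and $\eta\in H^2(P)$ be the multiples of the vertical Euler classes of $\X\to\Lambda$ and $P\to\X$ which have fiber integral one. Then $\rho_*\eta=0$ and $\rho_*(\alpha\eta)=1$. In particular $\rho^*$ is injective.

Use subscripts for the two pullbacks to $P\times_\Lambda P$. A cycle which avoids the preimage of the diagonal of $\X\times_\Lambda\X$ gives two disjoint marked sections. Blow up both, and apply \eqref{main} for odd classes to blow down either one. This shows that $\phi_1-\phi_2$ vanishes off that preimage. Since $\alpha_1-\alpha_2$ vanishes near it,
\[ (\phi_1-\phi_2)(\alpha_1-\alpha_2)=0 . \]
Multiply by $\eta_2$ and integrate over the second factor. We get $\phi=\beta+\beta'\alpha$ with $\beta,\beta'\in H^*(\Lambda)$, and so $\beta'(\alpha_1-\alpha_2)^2=0$. Multiplying by $\eta_1\eta_2$ and integrating over both factors gives $2\beta'=0$.
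\end{proof}

We define $D_w(z)=\langle\beta,[\Lambda]\rangle$. Thus \eqref{aux} equals $\deg(\rho f)\,D_w(z)$ for every $f$. For odd $w$ this agrees with the earlier definition, by \eqref{main} and \eqref{base}.

\begin{thm}\label{SU2}
The formulas \eqref{main} hold for every $w$ under hypothesis {\rm(A)}.
\end{thm}

\begin{proof}
Fix one of the formulas and a power of $t$. Let $\psi\in H^j(\Lambda)$ be the class whose integral is the difference of the two sides. Suppose that $f:\Lambda'\to P$ avoids the preimage of $s$. Then $s'$ is disjoint from $s$, and it can be used to compute the invariants of both $\X$ and $\hat\X$. The shift $\theta'$ fixes $x$ and $e$, and $\theta$ fixes $e'$. Hence $\langle\rho^*\psi,f_*[\Lambda']\rangle$ is the difference of the two sides of the same formula for the family blown up along $s'$, with the odd class $w+E'$ and the element $e'{\theta'}^{-1/4}z$. This difference is zero.

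So $\rho^*\psi$ vanishes off the preimage of $s$, while the class $s-c_2$ vanishes near that preimage. Their product is therefore zero. Multiplying it by $\eta$ and integrating over the fibers of $\rho$, we get $\psi=0$.
\end{proof}

\section{The blowup formula when the Euler class vanishes}

If $c_2=0$, we may compute $B$ and $S$ by setting $\ve_1=0$ and $\ve_2=c_1$. Then $F*F=F(t_1)F(t_2)$, and the blowup equations become ordinary differential equations. For the partition functions on $\mathbf C^2$, the appearance of Painlev\'e equations in this limit is known \cite{GMS,BGMT}.

\begin{thm}\label{PIII}
Let $c_2=0$ and $Q=q\exp(c_1t)$. Then $f=\log B$ satisfies
\begin{equation}\label{sigma}
(f'''-c_1f'')^2=-4(f'')^2(f''-c_1f'+x)-4Qf''.
\end{equation}
It is the unique solution of
\begin{equation}\label{ode}
f^{(4)}-2c_1f'''+c_1^2f''+6(f'')^2+4(x-c_1f')f''+2Q=0
\end{equation}
with $f=O(t^4)$. The series $S$ is determined by $S^2=-Q^{-1/2}B^2f''$ and $S'(0)=q^{1/4}$.
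\end{thm}

\begin{proof}
Equation \eqref{E2} reads
\[ BB''-(B')^2=-Q^{1/2}S^2,\qquad SS''-(S')^2=-Q^{1/2}B^2 . \]
So $u=f''$ equals $-Q^{1/2}S^2/B^2$, and $(u'/u)'=2Q/u-2u$. It follows that
\[ (u'/u-c_1)^2+4u-4c_1f'+4Q/u \]
has derivative zero. The expansions at the end of \S5 give $f=O(t^4)$ and $u=-Qt^2(1-\frac13xt^2+O(t^4))$. Hence this constant is $-4x$, which is \eqref{sigma}. In terms of $y=u\exp(-c_1t)$, equation \eqref{sigma} says that
\[ (y')^2=-4y^2(u-c_1f'+x)-4qy . \]
Differentiating and dividing by $2y'\exp(-c_1t)$ gives \eqref{ode}.
\end{proof}

In the variables $r=Q/c_1^4$ and $\zeta=(c_1f'-x)/c_1^2$, equation \eqref{sigma} becomes
\[ (r\zeta_{rr})^2=4\zeta_r^2\,(\zeta-r\zeta_r)-4\zeta_r , \]
the sigma form of the Painlev\'e equation $\mathrm{III}(D_8)$. Finally, suppose that $\Lambda$ is a point. Then $c_1=0$, and $\theta$ fixes the classes of points and surfaces, so we may put $q=1$. Equation \eqref{ode} is then the equation of \cite[\S3]{FS}, and $B$ and $S$ reduce to the series $e^{-t^2x/6}\sigma_3(t)$ and $e^{-t^2x/6}\sigma(t)$ of Fintushel and Stern.

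\end{document}
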